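\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\M}{\mathbf{M}}

\begin{document}
\title{Primary Spaces by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of P.F.X. M\"uller's theorem that the identity of
$\ell^\infty(H^1(\bT))$ factors through one of $T$ and $\Id-T$, whatever the
bounded operator $T$. Averaging over the substitutions $z\mapsto wz^m$ turns $T$
into an exact multiple of the identity. Neither the Haar system nor an
isomorphism theorem for $H^1$ is needed.

The proof applies to $\ell^\infty(H^p(\bT))$ for all $1\le p\le\infty$ at once,
and gives the optimal factorization constant $2$.
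\end{abstract}

\tableofcontents

\section{Introduction}
Let $Z=\ell^\infty(H^p(\bT))$ and let $T$ be a bounded linear operator on $Z$.
We are concerned with the factorization
\begin{equation}\label{factorization}
\begin{array}{ccc} Z&\stackrel{\Id}{\longrightarrow}& Z\\
E\downarrow&&\uparrow P\\
Z&\stackrel{H}{\longrightarrow}& Z\end{array}
\qquad H\in\{T,\Id-T\},\quad \|E\|\cdot\|P\|\le C .
\end{equation}
It is due to J. Bourgain \cite{b} for $p=\infty$, to H.M. Wark \cite{wa} for
$1<p<\infty$, and to P.F.X. M\"uller \cite{mu} for $p=1$. Together with
Pe{\l}czy\'nski's decomposition method it shows that $Z$ is primary.

The earlier approaches can be grouped as follows.
\begin{enumerate}
\item {\it Localization.} Following \cite{b}, one reduces to diagonal operators
and then solves a finite dimensional factorization problem; see the introduction
of \cite{mu} for an account. Bourgain and Wark restrict the operator to an
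arithmetic progression of frequencies, which Wark obtains from Szemer\'edi's
theorem. For $p=1$, M\"uller passes to dyadic $H^1$ by the theorems of Maurey
\cite{ma}, Wojtaszczyk and Bochkarev. He then uses stopping times, the
Gamlen--Gaudet construction, and the factorization theorem for finite dimensional
BMO in \cite{mu88}. R. Lechner \cite{le} later treated the finite dimensional
dyadic problem with random block bases.

\item {\it Infinite block bases.} Lechner, Motakis, M\"uller and Schlumprecht
\cite{lmms} use two-player games to factor the identity through operators with
large diagonal on $\ell^\infty$-sums. Lechner and Speckhofer \cite{ls}, working
with real scalars, obtain \eqref{factorization} for a class of spaces containing
dyadic $H^1$ and $\ell^\infty(L^p)$, $1<p<\infty$. They reduce $T$, up to a small
error, first to a Haar multiplier and then to a multiple of the identity.

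\item {\it Transfer.} A. Acuaviva \cite{ac} shows by elementary means that the
property \eqref{factorization} passes from a space $X$ of finite cotype to
$\ell^\infty(X)$. For $X=H^1(\bT)$ this leaves the factorization theorem in $X$
itself, which is reached through Maurey's isomorphism and block bases of the
Haar system.
\end{enumerate}

The proof in this note needs no factorization theorem for $H^1$ or for its finite
dimensional subspaces. An $\ell^\infty$-sum has room for many copies of a vector
at no cost in norm. We can therefore feed $T$ with all the functions $f(wz^m)$
simultaneously, undo the substitutions afterwards, and take an average. A gliding
hump argument first arranges that $T$ acts by asymptotically the same matrix
$(s_{a,b})$ in every coordinate. The average over $w$ then removes the entries
with $a\ne b$. The average over $m$ replaces $s_{a,a}$ by a mean of the numbers
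$s_{am,am}$, and if this mean is invariant under multiplication, the result does
not depend on $a$.

Beyond basic functional analysis we use only the Fej\'er means, the
Riemann--Lebesgue lemma and the theorem of F. and M. Riesz. The individual devices
are classical. Proposition~\ref{diag} is a version of Bourgain's reduction to
diagonal operators, and the selection of supports in it is the standard argument
for $\ell^\infty$ (compare Lindenstrauss \cite{li}). For averaging an operator
over rotations see Rudin \cite{ru}, for invariant means on commutative semigroups
see Day \cite{day}, and for recovering a space from an $\ell^\infty$-sum of finite
dimensional pieces by a weak$^*$ limit see Johnson \cite{jo}. What appears to be
new is that averaging across coordinates can replace the finite dimensional
factorization problem altogether.

\section{Notation and Preliminaries}
\paragraph{$H^p$ spaces.}
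Let $\bN=\{1,2,\dots\}$ and $1\le p\le\infty$. The circle $\bT$ carries normalized
Lebesgue measure, and
$$H^p=H^p(\bT)=\{f\in L^p(\bT):\widehat f(a)=0\text{ for all }a\le0\}.$$
Division by $z$ identifies this space isometrically with the Hardy space that
contains the constants. For $y=(y_n)$ in $Z=\ell^\infty(H^p)$ we write
$\widehat y(n,a)$ for the $a$-th Fourier coefficient of $y_n$, so that
$|\widehat y(n,a)|\le\|y\|$. The support of $y$ is $\{n:y_n\ne0\}$. The vector
$e_{n,a}\in Z$ has $z^a$ in coordinate $n$ and zero elsewhere.

\paragraph{Fourier Series.}
The following facts can be found in \cite{ka}.
\begin{enumerate}
\item The Fej\'er means
$\sigma_mf=\sum_{|a|<m}(1-|a|/m)\widehat f(a)z^a$
satisfy $\|\sigma_mf\|_p\le\|f\|_p$.
\item (Riemann--Lebesgue) If $f\in L^1(\bT)$, then $\widehat f(a)\to0$ as
$|a|\to\infty$.
\item (F. and M. Riesz) A complex Borel measure on $\bT$ whose negative Fourier
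coefficients vanish is absolutely continuous.
\end{enumerate}

\paragraph{Substitutions.}
For $m\in\bN$ and $w\in\bT$ define $D_{m,w}$ and $C_{m,w}$ by
$$(D_{m,w}f)(z)=f(wz^m),\qquad
(C_{m,w}g)(wz^m)=\frac1m\sum_{\zeta^m=1}g(\zeta z).$$
The second definition makes sense because its right hand side depends only on
$z^m$. Comparing Fourier coefficients gives
\begin{equation}\label{coef}
\widehat{C_{m,w}g}(a)=w^{-a}\,\widehat g(am).
\end{equation}
Since $z\mapsto wz^m$ preserves measure, both operators are contractions on $H^p$.
Also $C_{m,w}D_{m,w}=\Id$.

\paragraph{A Multiplicatively Invariant Mean.}
Let $\Delta_r$ be the set of positive divisors of $r!$ and let $\mathcal U$ be a
free ultrafilter on $\bN$. For a bounded scalar sequence $(t_m)$ put
$$\M_m t_m=\lim_{r\to\mathcal U}\frac1{|\Delta_r|}\sum_{m\in\Delta_r}t_m .$$
This is a positive linear functional of norm one on $\ell^\infty$. As
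$|\Delta_r|\to\infty$, it agrees with the limit on convergent sequences. Moreover
\begin{equation}\label{inv}
\M_m t_{am}=\M_m t_m,\qquad a\in\bN .
\end{equation}
It suffices to check \eqref{inv} when $a$ is prime. If $a^\nu$ is the largest
power of $a$ dividing $r!$, then $\Delta_r$ is a disjoint union of chains
$\{d,ad,\dots,a^\nu d\}$. On each chain the sum of $t_{am}-t_m$ telescopes. Hence
the two averages over $\Delta_r$ differ by at most $2\sup|t_m|/(\nu+1)$, and this
tends to zero as $r\to\infty$.

A bounded sequence $(g_m)$ in $H^p$ also has a mean $g=\M_m g_m\in H^p$, which
satisfies
\begin{equation}\label{mean}
\widehat g(a)=\M_m\widehat{g_m}(a)\quad\text{for all }a,\qquad
\|g\|_p\le\sup_m\|g_m\|_p .
\end{equation}
Indeed, consider the functional $h\mapsto\M_m\int g_mh$, on $L^q(\bT)$ with
$1/p+1/q=1$ if $p>1$, and on $C(\bT)$ if $p=1$. Its norm is at most
$\sup\|g_m\|_p$. It is represented by a function in $L^p$, respectively by a
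measure, with the Fourier coefficients required in \eqref{mean}. These vanish for
$a\le0$, so the measure has a density in $H^1$ by the theorem of F. and M. Riesz.
By \eqref{mean}, $g$ depends linearly on $(g_m)$.

\paragraph{Selecting Supports.}
Given finitely many functionals $\varphi\in Z^*$, an infinite set $N\subseteq\bN$
and $\varepsilon>0$, there is an infinite set $N'\subseteq N$ such that each of
the functionals satisfies
\begin{equation}\label{supp}
|\varphi(y)|\le\varepsilon\|y\|\quad\text{for all $y$ supported in }N'.
\end{equation}
We may treat the functionals one after another. Split $N$ into
$d>\|\varphi\|/\varepsilon$ infinite sets. If none of them worked, each would
support a vector $y$ with $\|y\|\le1$ and $\varphi(y)>\varepsilon$. The sum of
these vectors has norm at most one, which gives the contradiction
$\|\varphi\|>d\varepsilon$.

\section{Factorization through Operators on $\ell^\infty(H^p(\bT))$}
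The case $p=1$ of the following theorem is the main result of \cite{mu}, with the
constant $C$ made explicit.

\begin{theor}\label{main}
Let $1\le p\le\infty$. For every bounded operator $T$ on
$Z=\ell^\infty(H^p(\bT))$ there are an isometric embedding $E:Z\to Z$ and an
operator $P:Z\to Z$ such that
$$PHE=\Id\qquad\text{and}\qquad\|E\|\cdot\|P\|\le2,$$
where $H$ is one of $T$ and $\Id-T$.
\end{theor}

The operator $T=\Id/2$ shows that the constant cannot be lowered. We obtain
Theorem~\ref{main} from a more precise statement.

\begin{theor}\label{scalar}
For every bounded operator $T$ on $Z$ there are a scalar $\lambda$ and
contractions $E,Q:Z\to Z$ such that
$$QE=\Id\qquad\text{and}\qquad QTE=\lambda\,\Id .$$
\end{theor}

Here $E$ is necessarily isometric, and $EQ$ is a norm one projection onto its
range. We also have $Q(\Id-T)E=(1-\lambda)\Id$. One of $|\lambda|$ and
$|1-\lambda|$ is at least $1/2$, so Theorem~\ref{main} follows with $P=Q/\lambda$
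or $P=Q/(1-\lambda)$.

The first step towards Theorem~\ref{scalar} is to make $T$ act by a single matrix
on the subspace
$$W=\{f\in Z: f_j\in\spn\{z,\dots,z^j\}\text{ for all }j\in\bN\}.$$

\begin{prop}\label{diag}
There are contractions $U,V:Z\to Z$ with $VU=\Id$, and a bounded family of scalars
$(s_{a,b})_{a,b\in\bN}$, such that $S=VTU$ satisfies
\begin{equation}\label{matrix}
\Big|\widehat{Sf}(j,a)-\sum_{b=1}^j s_{a,b}\,\widehat f(j,b)\Big|
\le\frac3j\,\|f\|,\qquad f\in W,\quad 1\le a\le j .
\end{equation}
\end{prop}

\begin{proof}
We choose positive integers $n_1<n_2<\cdots$ and $m_1,m_2,\dots$ so that
\begin{equation}\label{hump}
|\widehat{Ty}(n_j,am_j)|\le\|y\|/j,\qquad 1\le a\le j,
\end{equation}
holds in each of the following two cases:
\begin{enumerate}
\item $y$ belongs to $F_j=\spn\{e_{n_i,bm_i}:1\le b\le i<j\}$;
\item $y$ is supported in $\{n_i:i>j\}$.
\end{enumerate}
Start with $N_0=\bN$. At stage $j$ we have the pairs $(n_i,m_i)$, $i<j$, and an
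infinite set $N_{j-1}$. Put $n_j=\min N_{j-1}$. By the Riemann--Lebesgue lemma,
$\widehat{Ty}(n_j,c)\to0$ as $c\to\infty$ for every $y$. The convergence is uniform
on the unit ball of the finite dimensional space $F_j$, so any large $m_j$ settles
the first case. Having fixed $m_j$, use \eqref{supp} to find an infinite set
$N_j\subseteq N_{j-1}\setminus\{n_j\}$ such that \eqref{hump} holds for all $y$
supported in $N_j$. This settles the second case, as $n_i\in N_j$ for $i>j$.

Both cases of \eqref{hump} persist if we pass to a subsequence of the pairs
$(n_j,m_j)$ and renumber, since the index of a pair can only decrease and the two
subspaces attached to it can only shrink. Now the numbers
$$s^{(j)}_{a,b}=(Te_{n_j,bm_j})^{\wedge}(n_j,am_j),\qquad a,b\in\bN,$$
are bounded by $\|T\|$. Along a subsequence they converge for every $a,b$, say to
$s_{a,b}$. Passing to a further subsequence, we may thus assume that
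\begin{equation}\label{conv}
|s^{(j)}_{a,b}-s_{a,b}|\le j^{-2},\qquad 1\le a,b\le j .
\end{equation}

Define
$$(Uf)_{n_j}=D_{m_j,1}f_j,\qquad (Vy)_j=C_{m_j,1}y_{n_j},$$
and let the remaining coordinates of $Uf$ be zero. Then $U$ and $V$ are
contractions and $VU=\Id$. By \eqref{coef},
$\widehat{Sf}(j,a)=\widehat{TUf}(n_j,am_j)$. For $f\in W$, separating the
coordinates before, at and after $n_j$ gives
$$Uf=y'+\sum_{b=1}^j\widehat f(j,b)\,e_{n_j,bm_j}+y'',$$
where $y'\in F_j$, the vector $y''$ is supported in $\{n_i:i>j\}$, and
$\|y'\|,\|y''\|\le\|f\|$. By \eqref{hump}, each of $y'$ and $y''$ contributes at
most $\|f\|/j$ to $\widehat{Sf}(j,a)$. The middle term contributes
$\sum_{b\le j}s^{(j)}_{a,b}\widehat f(j,b)$, which by \eqref{conv} is within
$\|f\|/j$ of the sum in \eqref{matrix}.
\end{proof}

\paragraph{Proof of Theorem~\ref{scalar}.}
There are countably many triples $(k,m,w)$ with $k,m\in\bN$ and $w^m=1$. Assign to
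them pairwise different integers $j(k,m,w)\ge m^2$. For $x,y\in Z$ put
\begin{equation}\label{AB}
(Ax)_{j(k,m,w)}=D_{m,w}\sigma_mx_k,\qquad
(By)_k=\M_m\Big(\frac1m\sum_{w^m=1}C_{m,w}\,y_{j(k,m,w)}\Big),
\end{equation}
the remaining coordinates of $Ax$ being zero. Then $A$ and $B$ are contractions
on $Z$. Explicitly,
\begin{equation}\label{explicit}
(Ax)_{j(k,m,w)}=\sum_{b=1}^{m-1}\Big(1-\frac bm\Big)\widehat x(k,b)\,w^bz^{bm}.
\end{equation}
This polynomial has degree less than $m^2$, so $A$ maps into $W$.

We claim that every bounded operator $S$ on $Z$ which satisfies \eqref{matrix}
with a bounded family $(s_{a,b})$ satisfies
\begin{equation}\label{claim}
BSA=\lambda\,\Id,\qquad\text{where}\quad\lambda=\M_m s_{m,m}.
\end{equation}
Fix $x\in Z$ and $k,a\in\bN$, put $y=SAx$, and let $m>a$. Since
$am\le j(k,m,w)$, we may apply \eqref{matrix} to $f=Ax$ at the frequency $am$.
With \eqref{explicit} this gives
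$$\Big|\widehat y\big(j(k,m,w),am\big)
-\sum_{b=1}^{m-1}s_{am,bm}\Big(1-\frac bm\Big)\widehat x(k,b)\,w^b\Big|
\le\frac{3\|x\|}{m^2}.$$
Multiply by $w^{-a}$ and average over the $m$-th roots of unity. As $|b-a|<m$, only
the term $b=a$ survives. Hence, as $m\to\infty$,
$$\frac1m\sum_{w^m=1}w^{-a}\,\widehat y\big(j(k,m,w),am\big)
=s_{am,am}\,\widehat x(k,a)+o(1).$$
Now take the mean over $m$. By \eqref{coef} and \eqref{mean} the left hand side
becomes $\widehat{By}(k,a)$. By \eqref{inv} the right hand side becomes
$\lambda\,\widehat x(k,a)$. This proves \eqref{claim}.

Take $U,V$ from Proposition~\ref{diag} and put $E=UA$ and $Q=BV$. The claim for
$S=VTU$ gives $QTE=\lambda\,\Id$. The claim for $S=\Id$, with the unit matrix,
gives $QE=BA=\Id$. \qed

\section{Factorization through Operators on $\ell^\infty(L^p)$}
The second result of \cite{mu} is a new proof of Wark's theorem on
$\ell^\infty(L^p)$, $1<p<\infty$; the journal version of \cite{mu} also treats
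$p=1$. Both follow from the argument above once negative frequencies are admitted.

\begin{theor}\label{Lp}
Let $1\le p\le\infty$, and let the scalars be real or complex. For every bounded
operator $T$ on $\ell^\infty(L^p(\bT))$ there are operators $E,P$ on this space
such that $PHE=\Id$ and $\|E\|\cdot\|P\|\le C_p$, where $H$ is one of $T$ and
$\Id-T$.
\end{theor}

\begin{proof}
The space $L^p$ contains a complemented copy of $\ell^p$ and is therefore
isomorphic to its closed hyperplanes. So we may replace it by the space $L^p_0$ of
functions with integral zero. As before, it suffices to prove
Theorem~\ref{scalar} for $Z=\ell^\infty(L^p_0)$, where we allow $\|Q\|\le2$ if
$p=1$. For complex scalars three changes are needed.
\begin{enumerate}
\item The frequencies $a,b$ now range over the nonzero integers. In the definition
of $W$, and in Proposition~\ref{diag} and its proof, the bounds on frequencies
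become bounds on their absolute values. The sum in \eqref{matrix} then has $2j$
terms, and the same proof gives \eqref{matrix} with $4$ in place of $3$.

\item Put $(D_{-m,w}f)(z)=f(wz^{-m})$, and let $C_{-m,w}g$ be the image of
$g(\bar z)$ under $C_{m,w}$. Then \eqref{coef} also holds for $-m$. Choose
pairwise different integers $j(k,m,w,\delta)\ge m^2$, where now $w^{2m}=1$ and
$\delta=\pm1$. In \eqref{AB} use $D_{\delta m,w}$ and $C_{\delta m,w}$, and average
over all $4m$ pairs $(w,\delta)$. For $|a|,|b|<m$ we have $|b-a|<2m$, so again only
the term $b=a$ survives. For $y=SAx$ the $a$-th Fourier coefficient of this
average is therefore
$$t_{|a|m}\,\widehat x(k,a)+o(1),\qquad\text{where}\quad
t_m=\tfrac12(s_{m,m}+s_{-m,-m}).$$
By \eqref{inv} its mean over $m$ is $\lambda\,\widehat x(k,a)$, with
$\lambda=\M_m t_m$.

\item For $p>1$ the mean \eqref{mean} exists in $L^p_0$ as before. For $p=1$ it is
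a measure $\mu$ with $\widehat\mu(0)=0$. In the definition of $B$ we then replace
$\mu$ by $g-\widehat g(0)$, where $g$ is the density of the absolutely continuous
part of $\mu$. This operation is linear, has norm at most $2$, and fixes $L^1_0$.
For $y=SAx$ the measure has the same Fourier coefficients as $\lambda x_k$, and so
equals $\lambda x_k$. Thus \eqref{claim} remains true.
\end{enumerate}
For real scalars, apply the complex case to the complexification of $T$. The
operators $U,V,A,B$ map sequences of real functions to sequences of real
functions. Hence $E$ and $Q$ restrict to the real space, and $QTE=\lambda\,\Id$
forces $\lambda$ to be real.
\end{proof}

\end{document}
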